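\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Analytic rigidity of isomonodromy spaces]{Analytic rigidity of Painlev\'e VI and of nonabelian de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all values of the parameters we show that the sixth Painlev\'e equation is the only holomorphic differential equation on its Okamoto phase space. This removes the algebraicity hypothesis from the uniqueness theorem of Shioda and Takano. The proof shows that, for rank two Fuchsian isomonodromy in any genus, every holomorphic function on the phase space depends on the times alone. For closed surfaces of genus at least three and arbitrary rank, we prove that every analytic hypersurface of the universal character variety is algebraic for the de Rham structure. That algebraic structure is therefore determined by the underlying complex space.
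\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The moduli spaces of connections on the members of a family of algebraic curves form an algebraic variety over the base, and isomonodromy is an algebraic differential equation on this variety \cite{Si,IIS1}. Analytically the same space is a flat bundle whose fiber is a character variety. The identification is transcendental, and a single fiber carries many holomorphic functions and many algebraic structures. This paper is about whether the \emph{total} space, regarded only as a complex space, remembers the algebraic data.

The classical case is the sixth Painlev\'e equation. For each value $\kappa$ of its parameters, Okamoto \cite{Ok} constructed a threefold
\[
\pi\colon E(\kappa)\longrightarrow B=\C\setminus\{0,1\}
\]
on which the equation becomes a holomorphic vector field lifting $\partial/\partial t$. Each fiber is the complement of an anticanonical divisor in a rational surface. Takano's uniqueness problem asks whether such a space determines its equation. Shioda and Takano \cite{ST} proved that Painlev\'e VI is the only Hamiltonian system which is holomorphic on $E(\kappa)$ \emph{and meromorphic along the divisor at infinity}. The other five equations were treated under the same kind of hypothesis by Matumiya \cite{Ma}, Iwasaki--Okada \cite{IO} and Chiba \cite{Ch}.

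These works leave open whether the hypothesis at infinity is needed. It cannot be removed fiber by fiber, since traces of the monodromy are nonconstant holomorphic functions on each fiber. Nor can it be removed for Painlev\'e I, II and IV: there the time runs over $\C$, so the phase space is analytically a product, and one may add a Stokes multiplier to the Hamiltonian. For the sixth equation we prove

\begin{theo}[Main Theorem]\label{main}
Let $\kappa$ be arbitrary. Every holomorphic function on $E(\kappa)$ is a function of $t$, and the Painlev\'e vector field is the only holomorphic vector field on $E(\kappa)$ which lifts $\partial/\partial t$. Every biholomorphism $E(\kappa)\to E(\kappa')$ covers an automorphism of $B$ and takes solutions to solutions.
\end{theo}

The vector field is not assumed to be Hamiltonian. Theorem \ref{main} comes from a statement valid for every surface. Let $\Sigma$ be an oriented surface of genus $g$ with $m$ punctures, where $3g-3+m\geq1$, and let $\cT$ be its Teichm\"uller space. Let $\cX$ be the variety of $\SL(2,\C)$-characters of $\pi_1(\Sigma)$ with arbitrarily prescribed traces at the punctures.

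\begin{theo}\label{liouville}
A holomorphic function on $\cT\times\cX$ which is invariant under a finite index subgroup of the pure mapping class group does not depend on the second variable.
\end{theo}

\begin{cor}\label{garnier}
Every holomorphic function on the phase space \cite{IIS1} of a Garnier system, in any number of variables, is a function of the times.
\end{cor}

When the base contains enough complete curves, the whole algebraic structure can be recovered, in any rank. Let $S=\cT_g/\Gamma$ be the moduli space of smooth curves of genus $g$ with a level structure of level at least three. Let $M_B$ be the $\SL(n,\C)$-character variety of the closed surface, $n\geq2$. The complex space
\[
\cM=(\cT_g\times M_B)/\Gamma
\]
underlies Simpson's relative de Rham moduli space, which is a quasi-projective variety \cite{Si}. By an \emph{analytic hypersurface} we mean a closed analytic subset of pure codimension one.

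\begin{theo}\label{chow}
If $g\geq3$, every analytic hypersurface of $\cM$ is algebraic.
\end{theo}

\begin{cor}\label{gaga}
If $g\geq3$, every meromorphic function on $\cM$ is rational, and every holomorphic map from $\cM$ to a quasi-projective variety is algebraic. In particular, the de Rham structure is the only structure of quasi-projective variety on the complex space $\cM$.
\end{cor}

Both statements fail for $g=2$, where $S$ is affine.

Theorem \ref{liouville} is close in spirit to the counterexamples to Serre's problem on fiber bundles, due to Skoda \cite{Sk}, Demailly \cite{De} and Coeur\'e--Loeb \cite{CL}. We take from them the idea, which goes back to Lelong \cite{Le}, of playing the growth of a function along the fibers against the monodromy. For torus bundles over an annulus, Zaffran \cite{Za} showed that a hyperbolic monodromy obstructs holomorphic functions only beyond a threshold for the modulus. Our argument uses a whole lattice of mapping classes instead of a single one. Theorem \ref{chow} is an analogue of the algebraicity of Siegel modular functions, which Andreotti and Grauert derived from pseudoconcavity \cite{AG}. In its proof we average the curvature of a Hodge bundle against an invariant measure. This device is due to Kontsevich and Zorich \cite{KZ}; see \cite{FGLM} for related work on unitary character varieties.

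\section*{Strategy}

For Theorem \ref{liouville} we expand an invariant function as $\sum_\alpha c_\alpha(\tau)\theta_\alpha$, where the $\theta_\alpha$ are trace functions indexed by multicurves. The coefficients decay faster than any exponential of the length of $\alpha$ (Proposition \ref{expansion}). We restrict them to a Teichm\"uller disc whose stabilizer is a lattice, and pick a long multicurve for which the decay is slowest. Then $-\log|c_\alpha|$ is positive and superharmonic on a large part of the disc. Invariance makes it so large along the lattice orbit that the mean value inequality fails (Proposition \ref{vanishing}).

The proof of Theorem \ref{chow} is independent of this. The connections on a fixed stable bundle are the $\nabla_\rho+\Phi$, with $\nabla_\rho$ unitary and $\Phi$ a Higgs field. We count the intersections of a hypersurface with this affine space as $\Phi\to\infty$. Along an isomonodromic deformation of $\nabla_\rho$, the Higgs fields form a bundle of nonnegative curvature. Hence the Laplacian of the counting function dominates its growth rate. Integration over a complete curve in $S$, and over all $\rho$, bounds that rate (Proposition \ref{finite}). The hypersurface is therefore algebraic on many of the affine spaces, and extension theorems finish the proof.

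\section{Preliminaries: Holomorphic functions on rank two character varieties}

A \emph{multicurve} is an isotopy class of finite disjoint unions of non-contractible simple closed curves on $\Sigma$. It may be empty. It is \emph{essential} if no component is peripheral.

Choose a hyperbolic structure with geodesic boundary on $\Sigma$, and a lift $\rho_0$ of its holonomy to $\SL(2,\R)$. Let $L(\alpha)$ be the length of $\alpha$ in this structure. For a simple closed curve $\gamma$ put $t_\gamma=\pm\tr\gamma$, with the sign chosen so that $t_\gamma(\rho_0)>2$. If $\alpha$ consists of $k_i$ copies of each of the distinct curves $\gamma_i$, set
\[
\theta_\alpha=\prod_i T_{k_i}(t_{\gamma_i}),\qquad T_k(z+z^{-1})=z^k+z^{-k}.
\]
Thus $\theta_\emptyset=1$ and $\theta_\alpha(\rho_0)\geq1$. We use the following results.
\begin{enumerate}
\item The $\theta_\alpha$ form a basis of the regular functions on the full character variety \cite{CM,PS}. Products are computed by resolving crossings.
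\item The structure constants of this basis, the bracelets basis, are nonnegative integers \cite[Theorem 1]{Th}. (The lift $\rho_0$ determines a spin structure, which identifies the twisted characters of \cite{Th} with ordinary ones.)
\item The subscheme $\cX$ obtained by fixing the peripheral traces is a normal irreducible variety; see \cite{Wh}, and \cite{Si} for $m=0$.
\end{enumerate}
By (1) and (3), the $\theta_\alpha$ with $\alpha$ essential form a basis of the regular functions on $\cX$. Let $\ell_\alpha$ be the corresponding coefficient functionals. Pure mapping classes permute the $\theta_\alpha$, and hence the $\ell_\alpha$, up to sign.

We take the boundary of the hyperbolic structure so long that
\begin{equation}\label{periph}
|\theta_p|\leq\theta_p(\rho_0)\quad\text{on }\cX
\end{equation}
for every multicurve $p$ with only peripheral components. It suffices that each peripheral element have larger spectral radius under $\rho_0$ than on $\cX$.

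\begin{proposition}\label{expansion}
The functionals $\ell_\alpha$ extend continuously to the space $\cO(\cX)$ of holomorphic functions. For every $R>0$ there are a compact set $Q\subset\cX$ and a constant $A$ such that
\begin{equation}\label{cauchy}
|\ell_\alpha(f)|\leq A\,e^{-RL(\alpha)}\max_Q|f|
\end{equation}
for all essential $\alpha$ and all $f\in\cO(\cX)$. If $\ell_\alpha(f)=0$ for all $\alpha\neq\emptyset$, then $f$ is constant.
\end{proposition}

\begin{proof}
Choose finitely many of the $\theta_\alpha$, say $x_1,\dots,x_N$, which generate the coordinate ring of $\cX$. They embed $\cX$ in $\C^N$. On the full character variety a monomial has an expansion $x^I=\sum_\beta b_\beta\theta_\beta$ with $b_\beta\geq0$. Separating the peripheral components of each $\beta$ and using \eqref{periph}, we get
\begin{equation}\label{monomial}
\sum_\alpha|\ell_\alpha(x^I)|\leq\sum_\beta b_\beta\theta_\beta(\rho_0)=x^I(\rho_0)\leq C^{|I|}.
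\end{equation}
Resolving crossings does not increase length. So, after enlarging $C$, we also have $\ell_\alpha(x^I)=0$ whenever $L(\alpha)>C|I|$.

For an entire function $G=\sum G_Ix^I$ on $\C^N$, put $\ell_\alpha(G)=\sum G_I\ell_\alpha(x^I)$. Then
\[
|\ell_\alpha(G)|\leq e^{-RL(\alpha)}\sum_I|G_I|\,(Ce^{RC})^{|I|},
\]
and the last sum is a continuous seminorm on $\cO(\C^N)$. The functional $\ell_\alpha$ vanishes on the polynomial ideal of $\cX$, and hence on its closure. By Cartan's Theorem B and the open mapping theorem, the quotient of $\cO(\C^N)$ by this closure is the Fr\'echet space $\cO(\cX)$. This gives the extension and \eqref{cauchy}.

Finally, fix $\chi\in\cX$. Word length is bounded by a multiple of hyperbolic length, so $|\theta_\alpha(\chi)|\leq C_\chi^{L(\alpha)}$ for some $C_\chi\geq1$. By \eqref{monomial}, the double series $\sum_{I,\alpha}G_I\ell_\alpha(x^I)\theta_\alpha(\chi)$ converges absolutely. Therefore $f(\chi)=\sum_\alpha\ell_\alpha(f)\theta_\alpha(\chi)$ for $f=G|_\cX$.
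\end{proof}

\section{Coefficients on a Teichm\"uller disc}\label{disc}

In this section all multicurves are essential and nonempty. Fix a finite index subgroup $\Gamma$ of the pure mapping class group. Shrinking it, we assume that it is torsion free.

\subsection{Square-tiled surfaces}
Let $q$ be an integrable holomorphic quadratic differential at a point $o\in\cT$, whose flat structure is tiled by equal squares with the punctures among the vertices. Such points $o$ are dense in $\cT$, because rational points are dense in period coordinates. Let $\D\subset\cT$ be the Teichm\"uller disc of $q$, with its metric of curvature $-1$.

The elements of $\Gamma$ represented by affine automorphisms of $q$ form a group $\Lambda$. Taking derivatives identifies $\Lambda$ with a torsion free lattice in $\mathrm{PSL}(2,\R)$ \cite{GJ}. It acts freely on $\D$, and the operator norm satisfies $\|\gamma\|^2=e^{\dist(o,\gamma o)}$. The number of $\gamma\in\Lambda$ with $\|\gamma\|\leq R$ is comparable to $R^2$. Hence
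\begin{equation}\label{series}
\sum_{\gamma\in\Lambda}\|\gamma\|^{-2}=\infty,\qquad\sum_{\gamma\in\Lambda}\|\gamma\|^{-3}<\infty.
\end{equation}

Let $|\alpha|$ be the flat length of $\alpha$. It is comparable to $L(\alpha)$. It is realized by a union of straight segments, which may pass through the punctures, and affine automorphisms take such geodesic representatives to geodesic representatives; see \cite{DLR}. If $\pm w_j\in\R^2$ are the vectors of these segments, then
\begin{equation}\label{flat}
|\gamma\alpha|=\sum_j|\gamma w_j|\qquad\text{for all }\gamma\in\Lambda.
\end{equation}

\begin{lemma}\label{stretch}
For every $M>0$ there is a finite set $\Lambda_0\subset\Lambda$ such that, for all $\alpha$,
\[
\sum_{\gamma\in\Lambda_0}\|\gamma\|^{-3}\Big(\frac{|\gamma\alpha|}{|\alpha|}-1\Big)\geq M.
\]
\end{lemma}

\begin{proof}
Let $w$ be a unit vector, and choose $\beta\in\Lambda$ such that $\beta w$ is not parallel to $w$. There is $c>0$ with $|\gamma w|+|\gamma\beta w|\geq c\|\gamma\|$ for all $\gamma$. Since $\|\gamma\|^{-3}\leq\|\beta\|^3\|\gamma\beta\|^{-3}$, we obtain
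\[
(1+\|\beta\|^3)\sum_{\gamma\in\Lambda}\|\gamma\|^{-3}|\gamma w|\geq c\sum_{\gamma\in\Lambda}\|\gamma\|^{-2}=\infty.
\]
By compactness of the unit circle and \eqref{series}, some finite set $\Lambda_0$ satisfies
\[
\sum_{\gamma\in\Lambda_0}\|\gamma\|^{-3}|\gamma w|\geq\Big(M+\sum_{\gamma\in\Lambda}\|\gamma\|^{-3}\Big)|w|
\]
for all $w\in\R^2$. Now sum over the vectors $w_j$ of \eqref{flat}.
\end{proof}

\subsection{A vanishing result}

\begin{proposition}\label{vanishing}
Let $(c_\alpha)$ be holomorphic functions on $\D$ such that
\begin{enumerate}
\item $|c_{\gamma\alpha}(\gamma\tau)|=|c_\alpha(\tau)|$ for all $\gamma\in\Lambda$ and $\tau\in\D$;
\item $|\alpha|^{-1}\log|c_\alpha|\to-\infty$ uniformly on compact sets as $|\alpha|\to\infty$.
\end{enumerate}
Then every $c_\alpha$ vanishes identically.
\end{proposition}

\begin{proof}
Let $K$ be a closed disc about $o$, of radius $\delta$, whose translates under $\Lambda$ are disjoint. Put
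\[
C_0=\int_\D e^{-\frac32\dist(o,\tau)}\,dA(\tau)<\infty,\qquad M=\frac{2C_0e^{3\delta}}{\area(K)},
\]
and take $\Lambda_0$ from Lemma \ref{stretch}. Choose $R$ so that every ball of radius $R$ centered in $K$ contains all the discs $\gamma^{-1}K$, $\gamma\in\Lambda_0$. Let $K'$ be the closed $R$-neighborhood of $K$. By (2) there is $j$ such that $|c_\alpha|<1$ on $K'$ whenever $|\alpha|\geq j$. For these $\alpha$ define
\[
r(\alpha)=-\frac1{|\alpha|}\log\max_K|c_\alpha|\in(0,\infty].
\]

Suppose that some coefficient is not identically zero. By Lemma \ref{stretch} and \eqref{series}, every $\Lambda$-orbit contains arbitrarily long multicurves. So (1) shows that $r$ takes a finite value. By (2), $r$ attains its minimum on $\{|\alpha|\geq j\}$. Let $\alpha$ be a minimizer, and put
\[
u=-\frac{\log|c_\alpha|}{r(\alpha)|\alpha|}.
\]
This function is superharmonic on $\D$, positive on $K'$, and equal to $1$ at some $\tau_0\in K$.

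Let $\gamma\in\Lambda_0$ and $\tau\in\gamma^{-1}K$. If $|\gamma\alpha|\geq|\alpha|$, then (1) and minimality give
\[
u(\tau)=-\frac{\log|c_{\gamma\alpha}(\gamma\tau)|}{r(\alpha)|\alpha|}\geq\frac{r(\gamma\alpha)|\gamma\alpha|}{r(\alpha)|\alpha|}\geq\frac{|\gamma\alpha|}{|\alpha|}.
\]
In every case, therefore, $u(\tau)\geq\max\{0,|\gamma\alpha|/|\alpha|-1\}$. We also have $e^{-\frac32\dist(\tau_0,\tau)}\geq e^{-3\delta}\|\gamma\|^{-3}$. The mean of $u$ over any circle centered at $\tau_0$ is at most $1$. Hence
\[
C_0\geq\int_{\dist(\tau_0,\tau)\leq R}u(\tau)\,e^{-\frac32\dist(\tau_0,\tau)}\,dA(\tau)\geq e^{-3\delta}\area(K)\,M=2C_0,
\]
a contradiction.
\end{proof}

\section{Connections on a fixed stable bundle}\label{stable}

From now until the end of Section \ref{ext}, the surface is closed of genus $g\geq3$, and $S$ and $\cM$ are as in Theorem \ref{chow}. The variety $M_B$ is affine and irreducible \cite{Si,RBC}.

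\subsection{The affine bundle of connections}
Let $\cN\to S$ be the relative moduli space of semistable bundles of rank $n$ with trivial determinant. It is irreducible and projective over $S$. Its stable locus $\cN^s$ is smooth, with complement of codimension at least two.

Let $U\subset M_B$ be the set of irreducible unitary characters. It is a totally real submanifold of maximal dimension in the smooth locus, and its closure $\overline U$ is compact. Its symplectic volume $\nu$ is finite and invariant under the mapping class group \cite{Go,Hu}. The Narasimhan--Seshadri theorem \cite{NS} gives a diffeomorphism $(\cT_g\times U)/\Gamma\cong\cN^s$. We write points of $\cN^s$ locally as $y=(s,\rho)$.

The connections whose underlying bundle is stable form a dense Zariski open set $\cM^s\subset\cM$. It is an algebraic affine bundle over $\cN^s$, of rank $d=(n^2-1)(g-1)$, with fibers
\[
\cM_y=\{\nabla_\rho+\Phi:\Phi\in\cH_y\},\qquad\cH_y=H^0(X_s,\ad\rho\otimes K_{X_s}).
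\]
Here $X_s$ is the curve over $s$, and $\ad\rho$ is the flat bundle of traceless endomorphisms. We give $\cH_y$ the $L^2$ norm.

For fixed $\rho$, the spaces $\cH_{(s,\rho)}$ form the Hodge bundle of the polarized variation of Hodge structure $H^1(X_s,\ad\rho)$. The map $(s,\Phi)\mapsto\nabla_\rho+\Phi$ from its total space to $\cM^s$ is holomorphic. By Griffiths' formula \cite{Gr}, the curvature of this bundle in the direction $\mu\in T_sS=H^1(X_s,TX_s)$ is the Hermitian form
\begin{equation}\label{curv}
\Phi\longmapsto\|\mu\cup\Phi\|^2,\qquad\mu\cup\Phi\in H^1(X_s,\ad\rho\otimes\cO).
\end{equation}

\begin{lemma}\label{nondeg}
For every $s$ there is $\rho\in U$ such that \eqref{curv} is positive definite for general $\mu$.
\end{lemma}

\begin{proof}
Take standard generators $a_i,b_i$ of the surface group. Send $a_1$ and $a_2$ to the clock and shift matrices $P$ and $Q$, scaled into $\mathrm{SU}(n)$, and send the other generators to the identity. This representation $\rho$ is irreducible. The basis $P^iQ^j$ of $\mathfrak{sl}(n,\C)$ splits $\ad\rho$ into nontrivial unitary flat line bundles.

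No nontrivial translation preserves the theta divisor of $X_s$. So a general effective divisor $D=p_1+\dots+p_{g-1}$ satisfies $H^0(\ad\rho\otimes\cO(D))=0$. By Riemann--Roch and Serre duality, $H^0(\ad\rho\otimes K_{X_s}(-D))=0$. Evaluation at the $p_j$ is thus an isomorphism from $\cH_{(s,\rho)}$ onto the sum of the fibers.

Let $\mu$ be the functional $q\mapsto\sum_jq(p_j)$ on $H^0(K_{X_s}^2)$, defined using local coordinates at the $p_j$. The Serre pairing of $\mu\cup\Phi$ with $\Psi$ is $\sum_j\tr(\Phi\Psi)(p_j)$, which is nondegenerate. Hence $\Phi\mapsto\mu\cup\Phi$ is injective for this $\mu$, and so for a Zariski open set of $\mu$.
\end{proof}

\subsection{The counting function}
Let $Z\subset\cM$ be an analytic hypersurface, and let $y=(s,\rho)$ be such that $\nabla_\rho\notin Z$. The ideal of $Z$ restricts on $\cM_y\cong\cH_y$ to a principal ideal, generated by an entire function $f$. Define
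\[
N(y,t)=\text{the mean of }\log|f(\Phi)/f(0)|\text{ over the sphere }\|\Phi\|=e^t.
\]
By Jensen's formula this is independent of $f$, and continuous in $y$. It is nonnegative, convex and nondecreasing in $t$. Thus
\[
w_t(y)=\frac{N(y,t)-N(y,0)}t,\qquad t>0,
\]
is nonnegative and nondecreasing in $t$. By Stoll's theorem \cite{St}, its limit $w_\infty(y)$ is finite if and only if the divisor of $f$ is algebraic. In that case the limit is the degree.

\begin{lemma}\label{laplace}
Let $V$ be a Hermitian holomorphic vector bundle over a disc with coordinate $s$. Assume that its curvature in the direction $\partial_s$ is at least $\lambda(s)$ times the metric, with $\lambda\geq0$ continuous. Let $f$ be holomorphic on the total space, with no zero on the zero section, and define $N$ and $w_t$ as above. Then, as distributions,
\[
\partial_s\partial_{\bar s}N(\cdot,t)\geq\tfrac12\lambda\,w_t.
\]
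\end{lemma}

\begin{proof}
If $H\leq H'$ are positive Hermitian forms, the mean of a plurisubharmonic function over the unit sphere of $H$ is at least its mean over that of $H'$. To see this, diagonalize both forms and average over the coordinate torus. The average is nondecreasing in each radius.

Fix $s_0$ and $a<\lambda(s_0)/2$. In a holomorphic frame which is normal at $s_0$, the metric is at most $e^{-2a|s-s_0|^2}$ times the Euclidean one near $s_0$. Let $N_0$ be the counting function for the Euclidean metric of this frame. It is subharmonic in $s$, and $N_0(s_0,\cdot)=N(s_0,\cdot)$. On a small circle $|s-s_0|=\delta$, the first paragraph gives $N(s,t)\geq N_0(s,t+a\delta^2)$. So the mean of $N(\cdot,t)$ over this circle is at least
\[
N(s_0,t+a\delta^2)\geq N(s_0,t)+a\delta^2\sigma,
\]
where $\sigma\geq w_t(s_0)$ is the left derivative of $N(s_0,\cdot)$ at $t$. Let $\delta\to0$ and then $a\to\lambda(s_0)/2$. This gives the inequality for the generalized Laplacian defined by circular means. Since $N$ and $\lambda w_t$ are continuous, it holds for distributions by the Blaschke--Privalov criterion.
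\end{proof}

\subsection{Integration over a complete curve}
Let $C\subset S$ be a smooth connected complete curve, with a Hermitian metric. Let $\Delta$ be its Laplacian, normalized to be $\partial_s\partial_{\bar s}$ at a point where $\partial_s$ has length one. For $s\in C$ and $\rho\in U$, let $\lambda(s,\rho)\geq0$ be the least eigenvalue of \eqref{curv}, with $\mu$ a unit tangent vector to $C$. The area form and $\nu$ define a finite measure $dA\,d\nu$ on $\cN^s|_C$.

\begin{proposition}\label{finite}
If $\cM|_C\not\subset Z$, then $w_\infty$ is defined almost everywhere on $\cN^s|_C$, and
\[
\int_{\cN^s|_C}\lambda\,w_\infty\,dA\,d\nu<\infty.
\]
\end{proposition}

\begin{proof}
We first build a weight which cancels the poles of $N$. Cover $C$ by finitely many discs $D_i\Subset D_i'\Subset D_i''$. The space $\cM|_{D_i''}\cong D_i''\times M_B$ is Stein. By Theorem A, the restriction of the ideal of $Z$ to it has finitely many global sections $f_{ik}$ which generate it along $\overline{D_i'}\times\overline U$. Put $\psi_i=\max_k\log|f_{ik}|$.

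The $f_{ik}$ are not all zero, and $U$ is maximally totally real in the irreducible variety $M_B$. Hence $\psi_i>-\infty$ almost everywhere on $D_i'\times U$, which proves the first assertion.

By compactness, there is $b$ such that $\psi_i\leq\psi_j+b$ at all unitary characters over $\overline{D_i'}\cap\overline{D_j'}$. Choose smooth functions $\chi_i\leq0$ on $\overline{D_i'}$ which vanish on $D_i$ and are less than $-b$ near $\partial D_i'$. Define a function on $\cN^s|_C$ by
\[
\varphi(s,\rho)=\max_{i:\,s\in D_i'}\big(\psi_i(s,\rho)+\chi_i(s)\big).
\]
The $i$-th term may be omitted near $\partial D_i'$. So there is a constant $C_1$ such that $\Delta\varphi\geq-C_1$ on every leaf $\rho=\mathrm{const}$ not contained in $Z$.

Fix $t>0$ and put $u=N(\cdot,t)+\varphi$. We claim that $u$ is bounded above. A Higgs field is holomorphic in flat unitary frames, so its supremum is bounded by a multiple of its $L^2$ norm, uniformly in $s\in C$ and $\rho\in U$. By Gronwall's inequality, the monodromies of the connections $\nabla_\rho+\Phi$ with $s\in\overline{D_i'}$ and $\|\Phi\|\leq e^t$ lie in a compact subset of $M_B$. The $f_{ik}$ are therefore bounded on these connections. The divisor of $f_{ik}$ on $\cM_y$ contains that of $f$, so Jensen's formula gives
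\[
N(y,t)+\log|f_{ik}(\nabla_\rho)|\leq\max_{\|\Phi\|=e^t}\log|f_{ik}(\nabla_\rho+\Phi)|.
\]
This proves the claim.

Let $W=\min\{\lambda w_t/2,\,k\}$, with $k>0$. On almost every leaf, Lemma \ref{laplace} gives $\Delta u\geq W-C_1$ outside the discrete set where the leaf meets $Z$. The inequality extends across that set because $u$ is bounded above. For $\varepsilon>0$ it follows, by mollification, that
\[
\Delta e^{\varepsilon u}\geq\varepsilon e^{\varepsilon u}(W-C_1).
\]
Since $\nu$ is invariant under the monodromy, $\int_Ue^{\varepsilon u}d\nu$ is a well defined bounded function on $C$. Its distributional Laplacian has total integral zero. Hence
\[
\int_{\cN^s|_C}e^{\varepsilon u}(W-C_1)\,dA\,d\nu\leq0.
\]
Letting $\varepsilon\to0$, dominated convergence yields $\int W\,dA\,d\nu\leq C_1\area(C)\nu(U)$. The right side depends on neither $k$ nor $t$. Let $k\to\infty$ and then $t\to\infty$.
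\end{proof}

\section{Extension of hypersurfaces}\label{ext}

The next lemma is a form of Lelong's principle that the growth of an entire function varies little in a holomorphic family \cite{Le}.

\begin{lemma}\label{closure}
Let $V\to Y$ be a holomorphic affine bundle over a connected complex manifold, and let $\overline V$ be its fiberwise projective completion. Let $Z\subset V$ be an analytic hypersurface whose intersection with $V_y$ is algebraic for $y$ in a set of positive measure. Then the closure of $Z$ in $\overline V$ is analytic.
\end{lemma}

\begin{proof}
Discard the null set of $y$ with $V_y\subset Z$, and work near a density point of the remaining set. There we may write $V=\Omega\times\C^d$ and $Z=\{f=0\}$, with $\Omega$ a ball and $f(y,0)\neq0$ on $\Omega$. Let $N_0(y,t)$ be the counting function for the Euclidean norm. It is plurisubharmonic in $(y,\zeta)$, where $t=\log|\zeta|$. For some $k$ the set
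\[
A=\{y:N_0(y,t)\leq k(t+1)\text{ for all }t\geq0\}
\]
has positive measure. Choose a ball $\Omega_1$ which meets $A$ in positive measure, and whose concentric triple $\Omega_3$ is relatively compact in $\Omega$.

The Hartogs domain $\{N_0<M\}$ is pseudoconvex. So
\[
h_M(y)=\sup\{t:N_0(y,t)<M\}
\]
is plurisuperharmonic, or identically $+\infty$. For large $M$ it is positive on $\Omega_3$, and it is at least $M/k-1$ on $A$. The mean value inequality gives $h_M\geq c\,(M/k-1)$ on $\Omega_1$, with $c>0$ independent of $M$. Hence $N_0(y,t)=O(t)$ uniformly on $\Omega_1$. The divisors of $f(y,\cdot)$, $y\in\Omega_1$, are thus algebraic of bounded degree.

Choose $y_1\in\Omega_1$ where the degree takes its maximum $e$. Choose a line through the origin of $V_{y_1}$ on which $f$ has $e$ zeros, all of norm less than some $R$. By Rouch\'e's theorem, $f$ has $e$ zeros of norm less than $R$ on each nearby line through the origin of each nearby fiber. By maximality it has no others there. So $Z$ avoids a neighborhood of some point of $\overline V\setminus V$.

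Finally, $\overline V\setminus V$ is an irreducible hypersurface. The theorem of Thullen--Remmert--Stein \cite{RS} says that the closure of $Z$, being analytic at one of its points, is analytic at all of them.
\end{proof}

Say that an irreducible quasi-projective variety has the \emph{Chow property} if all its analytic hypersurfaces are algebraic.

\begin{lemma}\label{permanence}
Let $Y$ have the Chow property.
\begin{enumerate}
\item The complement of a subvariety of codimension at least two in $Y$ has the Chow property.
\item Every meromorphic function on $Y$ is rational.
\item If $p\colon Y'\to Y$ is projective and surjective, and $Y'$ is irreducible, then $Y'$ has the Chow property.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the Remmert--Stein extension theorem \cite{RS}.

For (2), let $F$ be nonconstant. The hypersurfaces on which $F$ equals $0$, $1$ or $\infty$ are algebraic. So $F$ maps a smooth Zariski open set holomorphically to $\C\setminus\{0,1\}$. Such a map is algebraic by Borel's theorem \cite{Bo}.

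For (3), embed $Y'$ in $Y\times\PP^N$ and let $Z\subset Y'$ be an analytic hypersurface. Consider first the irreducible components of $Z$ which do not map onto $Y$. Those whose image has codimension at least two lie in the locus where the fiber dimension of $p$ jumps. The images of the others form a locally finite family of hypersurfaces, whose union is algebraic. All these components thus lie in one proper algebraic subset of $Y'$, and so they are among its finitely many components.

The remaining components meet a fixed compact fiber, so they are finite in number. Let $Z_1$ be one of them. The forms of degree $k$ on $\PP^N$, with coefficients in $\cO_Y$, which vanish on $Z_1$ form a coherent analytic subsheaf of a trivial bundle. This subsheaf defines a meromorphic map from $Y$ to a Grassmannian, which is rational by (2). Over a Zariski open subset of $Y$, these forms therefore cut out an algebraic set containing $Z_1$. For large $k$ it coincides with $Z_1$ over some nonempty Euclidean open set. Hence $Z_1$ is the closure of one of its components.
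\end{proof}

\section{Proofs}

\subsection*{Proof of Theorem \ref{liouville}}
Let $F$ be invariant under $\Gamma$, which we may assume torsion free. Put $c_\alpha(\tau)=\ell_\alpha(F(\tau,\cdot))$. These functions are holomorphic on $\cT$. Regular functions are dense in $\cO(\cX)$, so $\Gamma$ permutes the extended functionals $\ell_\alpha$ up to sign. Hence $|c_{\gamma\alpha}(\gamma\tau)|=|c_\alpha(\tau)|$.

By \eqref{cauchy}, the $c_\alpha$ with $\alpha\neq\emptyset$ satisfy both hypotheses of Proposition \ref{vanishing} on each of the discs of Section \ref{disc}. So they vanish on a dense subset of $\cT$, and thus everywhere. By Proposition \ref{expansion}, $F(\tau,\cdot)$ is constant for every $\tau$.\qed

\subsection*{Proof of Corollary \ref{garnier}}
The phase space is the relative moduli space of stable parabolic connections of rank two on $\PP^1$, with $m\geq4$ poles and fixed exponents. Inaba, Iwasaki and Saito \cite{IIS1,IIS2} proved, for all exponents, that the Riemann--Hilbert map from a fiber $E_0$ to $\cX$ is proper, surjective and bimeromorphic. They also proved that isomonodromy identifies the pull-back of the phase space to $\cT$ with $\cT\times E_0$. The resulting map to $\cT\times\cX$ is equivariant for the pure mapping class group.

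Since $\cX$ is normal, a holomorphic function on the phase space descends to an invariant holomorphic function on $\cT\times\cX$. Theorem \ref{liouville} applies.\qed

\subsection*{Proof of Theorem \ref{main}}
For $m=4$ the phase space just described is $E=E(\kappa)$, and isomonodromy is the Painlev\'e flow \cite{IIS1,IIS2}. This proves the first assertion.

In this case $\cX$ is a cubic surface
\[
x^2+y^2+z^2+xyz=a_1x+a_2y+a_3z+a_4.
\]
The form $dx\wedge dy/(2z+xy-a_3)$ is invariant under the monodromy. It pulls back to a holomorphic symplectic form $\omega_t$ on each fiber $E_t$ \cite{IIS2}. This form is not exact. Indeed, for $|x|=|y|=R$ large we have
\[
(2z+xy-a_3)^2=x^2y^2\big(1+O(R^{-2})\big)\quad\text{on }\cX.
\]
The torus $|x|=|y|=R$ therefore lifts to the smooth locus of $\cX$, and the period over it tends to $\pm4\pi^2$.

Let $\eta$ be the difference of two holomorphic lifts of $\partial/\partial t$. It is tangent to the fibers. Its divergence with respect to $\omega_t$ is a holomorphic function on $E$, and hence a function $c(t)$. Thus $d(\iota_\eta\omega_t)=c(t)\omega_t$ on $E_t$, which forces $c=0$.

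Each $E_t$ contains $\C^2$ as a dense Zariski open set \cite{Ok}, so it is simply connected. Over a small disc in $B$ we may therefore write $\iota_\eta\omega_t=dh|_{E_t}$ with $h$ holomorphic. These local Hamiltonians differ by functions of $t$. Since $H^1(B,\cO)=0$, they can be adjusted to give one holomorphic function on $E$. That function is constant on the fibers, so $\eta=0$.

Finally, the fibers of $\pi$ are exactly the common level sets of the holomorphic functions on $E$. A biholomorphism $E(\kappa)\to E(\kappa')$ therefore covers an automorphism of $B$. It takes the Painlev\'e vector field to a holomorphic lift of a nowhere vanishing vector field on $B$. By uniqueness, this lift is a multiple of the Painlev\'e vector field of $E(\kappa')$.\qed

\subsection*{Proof of Theorem \ref{chow}}
Since $g\geq3$, the Satake compactification gives a normal projective variety $\overline S\supset S$ whose boundary has codimension at least two. Embed $\overline S$ in a projective space. Fix $s\in S$, and take $\rho$ as in Lemma \ref{nondeg}.

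A general linear subspace through $s$, of codimension $3g-4$, cuts out a smooth complete curve in $S$. Its tangent at $s$ is general, so $\lambda(s,\rho)>0$. Nearby parallel subspaces cut out smooth complete curves in $S$ which foliate a neighborhood of $s$. By continuity, the function $\lambda$ defined by these curves is positive on a neighborhood of $(s,\rho)$ in $\cN^s$.

Let $Z\subset\cM$ be an analytic hypersurface. Almost every one of these curves $C$ satisfies $\cM|_C\not\subset Z$. By Proposition \ref{finite} and Fubini's theorem, $w_\infty$ is finite almost everywhere near $(s,\rho)$. So $Z\cap\cM_y$ is algebraic for $y$ in a set of positive measure. By Lemma \ref{closure}, the closure of $Z\cap\cM^s$ in the fiberwise projective completion $P$ of $\cM^s\to\cN^s$ is analytic.

The variety $\overline S$ has the Chow property by Chow's theorem. Lemma \ref{permanence} passes it in turn to $S$, $\cN$, $\cN^s$ and $P$. Hence $Z\cap\cM^s$ is algebraic, and so is its closure in $\cM$. Any other component of $Z$ is a component of the algebraic set $\cM\setminus\cM^s$.\qed

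\subsection*{Proof of Corollary \ref{gaga}}
Meromorphic functions on $\cM$ are rational by Theorem \ref{chow} and Lemma \ref{permanence}(2). A holomorphic map from $\cM$ to a quasi-projective variety therefore has an algebraic graph. Such a map is regular, and a regular biholomorphism is an isomorphism of varieties \cite{Se}.\qed

\medskip
We end with a question. Theorem \ref{chow} needs complete curves in the base, and Theorem \ref{liouville} needs the multicurve basis, which is special to rank two. Neither covers the Schlesinger systems of rank at least three. Is every holomorphic function on their phase spaces a function of the times?

\end{document}
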